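\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Om}{\Omega}
\newcommand{\Pm}{\mathcal P_m}
\newcommand{\En}{\mathcal E}
\newcommand{\Inf}{\operatorname{Inf}^{(1)}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}
\begin{center}
{\LARGE\bfseries An $m^{5/4}$ Bohnenblust--Hille Bound\\[4pt]
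on the Boolean Cube\par}
\vspace{8pt}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Put $q_m=2m/(m+1)$. We prove that
\[
 \Bigl(\sum_{S\subseteq[n]}|\wh f(S)|^{q_m}\Bigr)^{1/q_m}
 \le Cm^{5/4}\norm f_\infty
\]
for all $f:\{-1,1\}^n\to\C$ of degree at most $m$, with $C$ absolute. The best
previous constant was of order $m^{5/2}(1+\log m)^3$. For the weak-type
inequality we obtain a linear constant: after the $N$ largest coefficients are
deleted, the rest have $\ell^2$ norm at most $CmN^{-1/(2m)}\norm f_\infty$.
The main ingredient is a commutator estimate, which shows that the discrete
derivatives of any one dyadic size contribute $O(m)\norm f_\infty$ to the total
$L^1$ influence. A bootstrap carries this information to second derivatives,
and an elimination of random blocks carries it to the whole spectrum. We do not
decide whether the optimal constants are bounded.
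\end{abstract}

{\small\tableofcontents}

\section*{Notation guide}
Functions on a cube are integrated against the uniform probability measure,
and $\E_I$ averages over the coordinates in $I$. The letter $C$ stands for an
absolute constant whose value may vary. Sums over $i\ne j$ run over ordered
pairs, and $\D=\{1,2,4,\dots\}$.

\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
\textbf{Symbol}&\textbf{Meaning}&\textbf{Location}\\
\midrule
$\Pm$& Real functions of degree at most $m$ with values in $[-1,1]$&\S\ref{sec:statement}\\
$\sigma_N(f)$& $\ell^2$ norm of all but the $N$ largest coefficients&\S\ref{sec:statement}\\
$P_s$, $\En$, $\Inf$& Noise semigroup, Dirichlet form, total $L^1$ influence&\S\ref{sec:first}\\
$Z_t$& Contribution of the derivatives of size about $t$&\eqref{eq:Z}\\
$t_i$, $G_K$& Local size of the $i$th derivative; a weighted sum of their squares&\eqref{eq:ti}, \eqref{eq:G}\\
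$\Theta$& Cost attached to a weight&\eqref{eq:Theta}\\
$H_K$& Weighted square function of second derivatives at scale $K$&\eqref{eq:H}\\
$b(S)$, $V(S)$& Number of blocks met by $S$; their mean square occupancy&\eqref{eq:bV}\\
$N_K$& Number of coefficients retained at scale $K$&Prop.~\ref{prop:tail}\\
\bottomrule
\end{tabular}
\end{center}

\section{Introduction}

Bohnenblust and Hille \cite{BH} showed in 1931 that the $\ell^{2m/(m+1)}$ norm
of the coefficients of a polynomial of degree $m$ is controlled by its maximum
on the polydisc, uniformly in the number of variables. The growth of the
constant in $m$ was reduced to exponential in \cite{DFOOS}, to subexponential
in \cite{BPS}, and to polynomial by Pellegrino and Teixeira \cite{PT}.

On the Boolean cube the inequality goes back to Blei \cite{Blei}. Defant,
Masty{\l}o and P\'erez \cite{DMP} proved a subexponential bound, which
Eskenazis and Ivanisvili \cite{EI} applied to the learning of low-degree
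functions. Three recent papers build on the weighted square function of
\cite{PT}. Ivanisvili \cite{Iv} obtained $O(m^{27})$. Slote, Tseng and Volberg
\cite{STV} obtained $O(m^{2.943})$. Barbosa, N\'u\~nez-Alarc\'on, Pellegrino
and Raposo \cite{BNPR} then obtained $O(m^{5/2}(1+\log m)^3)$, the best bound
known to us.

The exponents in \cite{STV} and \cite{BNPR} are sums of two terms. The lowest
Fourier levels cost $m^{3/2}$ in both papers. The passage from low to high
levels costs $m^{1/\log2+\varepsilon}$ in \cite{STV}, and $m$ up to logarithms
in \cite{BNPR}. In this note the first cost is reduced to $m^{1/4}$, and to a
constant in the weak-type inequality. The logarithms in the second cost are
also removed.

Several of our tools are borrowed. The commutator of a polynomial with the
degree operator is the device by which Aaronson, Ben-David, Kothari, Rao and
Tal \cite[Section~4]{ABKRT} bound spectral sensitivity by degree. We conjugate
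it by $e^{\ii uf}$ so that it detects small derivatives. The use of
Bernstein--Markov inequalities for $L^1$ influences comes from \cite{BB,FHKL}.
Random partitions of the coordinates are used as in \cite{PT,Iv,STV}. Leaving
out one block at a time goes back to Blei's inequality and to \cite{BPS}, and
the argument closest to our Section~\ref{sec:abstract} is the multi-block
interpolation in \cite{BNPR}.

\section{Statement and proof design}\label{sec:statement}

Let $\Om_n=\{-1,1\}^n$ and $w_S(x)=\prod_{i\in S}x_i$, and expand
$f=\sum_{S\subseteq[n]}\wh f(S)w_S$. List the numbers $|\wh f(S)|$ as
$a_1\ge a_2\ge\cdots$, followed by zeros, and put
\[
 q_m=\frac{2m}{m+1},\qquad \sigma_N(f)=\Bigl(\sum_{k>N}a_k^2\Bigr)^{1/2}.
\]

\begin{theorem}[Bohnenblust--Hille bound]\label{thm:main}
If $m,n\ge1$ and $f:\Om_n\to\C$ has degree at most $m$, then
\[
 \norm{\wh f}_{q_m}\le Cm^{5/4}\norm f_\infty .
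\]
\end{theorem}

\begin{theorem}[Linear weak-type bound]\label{thm:weak}
Under the same assumptions, for all integers $N,k\ge1$,
\[
 \sigma_N(f)\le CmN^{-1/(2m)}\norm f_\infty,
 \qquad a_k\le Cmk^{-1/q_m}\norm f_\infty .
\]
\end{theorem}

Thus $(Cm/\varepsilon)^{2m}$ coefficients approximate $f$ in $L^2$ to within
$\varepsilon\norm f_\infty$, for every $0<\varepsilon\le1$.

Let $\Pm$ be the set of functions $\Om_n\to[-1,1]$ of degree at most $m$.
By separating real and imaginary parts, it suffices to treat $f\in\Pm$.
We shall use the elementary fact that
\begin{equation}\label{eq:stechkin}
 \sum_{k>N}c_k^2\le\frac1N\Bigl(\sum_kc_k\Bigr)^2
 \qquad\text{if }c_1\ge c_2\ge\dots\ge0 .
\end{equation}
For $m=1$ we have $\norm{\wh f}_1=\norm f_\infty$, and both theorems follow.
From now on $m\ge2$.

The argument proceeds in four steps.
\begin{enumerate}
\item Each dyadic size of first derivatives contributes $O(m)$ to the total
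$L^1$ influence. After noise of strength $1/m$, all sizes together contribute
$O(m^{3/2})$. This noise changes each coefficient by a bounded factor.
\item A contraction turns these facts into bounds for a weighted square
function $H_K$ of the second derivatives:
$\sup_KKH_K\le C$ and $\sum_{K\in\D}KH_K\le C\sqrt m$.
\item The coordinates are divided at random into $m$ blocks. Eliminating the
blocks one at a time shows that $H_K$ controls $\sigma_N(f)^2$ for
$N=(Cm^2K)^m$.
\item A single value of $K$ gives Theorem~\ref{thm:weak}. Summation over
$K\in\D$ gives Theorem~\ref{thm:main}.
\end{enumerate}

\section{Noise and first-derivative estimates}\label{sec:first}

Write $x^{\oplus i}$ for $x$ with its $i$th sign reversed. For real $g$ put
\[
 \partial_ig(x)=\tfrac12x_i\bigl(g(x)-g(x^{\oplus i})\bigr),\qquad
 \En(g)=\sum_i\norm{\partial_ig}_2^2=\sum_S|S|\,\wh g(S)^2,\qquad
 \Inf(g)=\sum_i\norm{\partial_ig}_1 .
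\]
The function $\partial_ig$ does not depend on $x_i$, and
$\partial_{ij}=\partial_i\partial_j$. For $s>0$ let
$P_sg=\sum_Se^{-s|S|}\wh g(S)w_S$. Equivalently, $P_sg(x)=\E g(y)$, where the
$y_i$ are independent signs with means $e^{-s}x_i$. The operator $P_s$
preserves $\Pm$. It satisfies $\partial_iP_s=e^{-s}P_s\partial_i$, so it does
not increase $\Inf$.

We need two classical inequalities. Bernstein's inequality
\cite[Chapter~X]{Zyg} states that $\norm{h'}_\infty\le m\norm h_\infty$ for
every complex trigonometric polynomial $h$ of degree at most $m$. The
Bonami--Beckner inequality \cite[Chapter~9]{OD} states that
\begin{equation}\label{eq:BB}
 \norm h_p^2\le\sum_U(p-1)^{|U|}\,\wh h(U)^2\qquad(p\ge2)
\end{equation}
for every real function $h$ on a cube.

\begin{lemma}[Smoothing by noise]\label{lem:noise}
For real $g$ and $s>0$,
\begin{equation}\label{eq:noise}
 \En(P_sg)\le\frac{\norm g_2^2}{s},\qquad
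 \sum_j\bigl(\partial_jP_sg(x)\bigr)^2\le\frac{\norm g_\infty^2}{2s}
 \quad(x\in\Om_n).
\end{equation}
If $g\in\Pm$, then also
\begin{equation}\label{eq:bernstein}
 \sum_i|\wh g(\{i\})|\le m,\qquad \Inf(P_sg)\le\frac m{\sqrt{2s}} .
\end{equation}
\end{lemma}
\begin{proof}
The first inequality follows from $ke^{-2sk}\le1/s$. For the second, let
$\rho=e^{-s}$ and let $y$ be as above. The variables
$(y_j-\rho x_j)/\sqrt{1-\rho^2}$ are orthonormal, and their inner products with
$g(y)$ are $\sqrt{1-\rho^2}\,P_s\partial_jg(x)$. Apply Bessel's inequality and
$\rho^2/(1-\rho^2)\le1/(2s)$.

Now extend $g\in\Pm$ multilinearly to $[-1,1]^n$, where it is still bounded by
$1$. For $0\le\rho<1$ write $\rho x_i=\cos\alpha_i$ with $0<\alpha_i<\pi$. For
any signs $\varepsilon_i$, the function
$\theta\mapsto g\bigl((\cos(\alpha_i+\varepsilon_i\theta))_i\bigr)$ is a
trigonometric polynomial of degree at most $m$. Bernstein's inequality at
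$\theta=0$, with suitable signs, gives
\[
 \sqrt{1-\rho^2}\sum_i|\partial_ig(\rho x)|\le m .
\]
Take $\rho=0$ for the first half of \eqref{eq:bernstein}. For the second, take
$\rho=e^{-s}$ and use $\partial_iP_sg(x)=\rho\,\partial_ig(\rho x)$.
\end{proof}

At $s=1/m$ the last bound has order $m^{3/2}$. The derivatives of a single size
obey a better one. For $g\in\Pm$ and $t>0$ define
\begin{equation}\label{eq:Z}
 Z_t=\sum_i\frac{t\,(\partial_ig)^2}{t^2+(\partial_ig)^2},
 \qquad\text{so that}\qquad
 \int_0^\infty\E Z_t\,\frac{dt}t=\frac\pi2\Inf(g).
\end{equation}

\begin{lemma}[Commutator estimate]\label{lem:comm}
Let $g\in\Pm$, $t>0$ and $0<s\le1/m$. Then
\begin{equation}\label{eq:comm}
 \norm{Z_t}_2\le m,\qquad
 \norm{P_sZ_t}_2^2\le\frac2s\,\E Z_t,\qquad
 \norm{P_sZ_t}_3^3\le\frac2{s^3}.
\end{equation}
\end{lemma}
\begin{proof}
On complex $L^2(\Om_n)$, let $M$ be multiplication by $g$, and let
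$L\psi(x)=\frac12\sum_i(\psi(x)-\psi(x^{\oplus i}))$. Then $Lw_S=|S|w_S$. The
operator $e^{\ii\theta L}Me^{-\ii\theta L}$ has norm at most $1$, and its
entries in the Walsh basis are $e^{\ii\theta(|S|-|T|)}\wh g(S\triangle T)$. It
is therefore a trigonometric polynomial in $\theta$ of degree at most $m$.
Testing against two unit vectors and applying Bernstein's inequality at
$\theta=0$, we get $\norm{LM-ML}\le m$.

For real $u$, direct computation gives
\[
 e^{\ii uM}(LM-ML)e^{-\ii uM}\psi(x)
 =\sum_ix_i\partial_ig(x)\,e^{2\ii ux_i\partial_ig(x)}\,\psi(x^{\oplus i}).
\]
Subtract the same expression at $-u$ and divide by $2\ii$. The coefficient of
$\psi(x^{\oplus i})$ becomes $\partial_ig\,\sin(2u\,\partial_ig)$, and the
norm is still at most $m$. Now average over $u>0$ with density $2te^{-2tu}$.
We find that
\[
 A\psi(x)=\sum_ic_i(x)\psi(x^{\oplus i}),\qquad
 c_i=\frac{t\,(\partial_ig)^2}{t^2+(\partial_ig)^2},
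\]
satisfies $\norm A\le m$. Since $Z_t=A1$, this proves the first inequality.

Each $c_i$ is independent of $x_i$, and $0\le c_i\le|\partial_ig|/2\le1/2$.
Hence, for real $\psi$,
\[
 \E Z_t\psi^2=\langle A\psi,\psi\rangle+2\sum_i\E c_i(\partial_i\psi)^2
 \le m\norm\psi_2^2+\En(\psi).
\]
Together with \eqref{eq:noise} and $m\le1/s$, this gives
\begin{equation}\label{eq:form}
 \E Z_t(P_s\phi)^2\le\frac2s\norm\phi_2^2\qquad\text{for all real }\phi .
\end{equation}
By Cauchy--Schwarz,
$(\E\phi P_sZ_t)^2=(\E Z_tP_s\phi)^2\le\frac2s\norm\phi_2^2\,\E Z_t$. Duality
yields the second inequality.

Finally, $\norm{P_sZ_t}_3^3=\E Z_tP_s\bigl((P_sZ_t)^2\bigr)$. The function
$P_s\bigl((P_sZ_t)^2\bigr)$ is an average of functions $(P_s\phi)^2$, where
$\phi$ runs over the translates of $Z_t$. So \eqref{eq:form} bounds this
expectation by $2m^2/s\le2/s^3$.
\end{proof}

We next attach a local size to each derivative. Fix $\eta=2^{-25}$. For
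$g\in\Pm$ and $0<s\le1/m$, let
\begin{equation}\label{eq:ti}
 t_i(x)=\min\bigl\{t\ge0:\ P_s\mathbf 1_{\{|\partial_ig|>t\}}(x)\le\eta\bigr\}.
\end{equation}
Note that $t_i$ does not depend on $x_i$. Let $t_1^*(x)\ge t_2^*(x)\ge\cdots$
be these numbers in decreasing order. For $K\in\D$ put
\begin{equation}\label{eq:G}
 G_K(g,s)=\frac1m\,\E\sum_k(t_k^*)^2\,\chi\Bigl(\frac{k+m}{mK}\Bigr),
 \qquad \chi(y)=\min\{y^{5/4},y^{3/4}\}.
\end{equation}

\begin{lemma}[Bounds for the local sizes]\label{lem:G}
For $g\in\Pm$ and $0<s\le1/m$,
\[
 \sup_{K\in\D}KG_K(g,s)\le\frac C{(sm)^2},\qquad
 \sum_{K\in\D}KG_K(g,s)\le C\Bigl(1+\frac{\Inf(g)}{sm^2}\Bigr).
\]
\end{lemma}
\begin{proof}
If $t<t_i(x)$, then $P_s\mathbf 1_{\{|\partial_ig|>t\}}(x)>\eta$. Writing
$n_t(x)=\#\{i:t_i(x)>t\}$, we deduce that
\[
 \eta\,t_i^2\le P_s\bigl((\partial_ig)^2\bigr),\qquad
 \tfrac12\eta\,t\,n_t\le P_sZ_t .
\]
The first of these gives $\E\sum_k(t_k^*)^2\le\En(g)/\eta\le Cm$. The second,
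with \eqref{eq:Z} and \eqref{eq:comm}, gives
\[
 \E\sum_kk\,(t_k^*)^2\le2\int_0^\infty\E(t\,n_t)^2\,\frac{dt}t
 \le\frac Cs\Inf(g).
\]
Since $\sum_{K\in\D}K\chi(y/K)\le Cy$, the bound for the sum follows.

The third-moment bound in \eqref{eq:comm} gives
$\Prob\{t_k^*>t\}=\Prob\{n_t\ge k\}\le C(skt)^{-3}$. Hence
$\E(t_k^*)^2\le C(sk)^{-2}$. We use this for $k>m$, and $\chi(y)\le y$ for
$k\le m$:
\[
 KG_K(g,s)\le\frac2m\,\E\sum_{k\le m}(t_k^*)^2
 +\frac{CK}{ms^2}\sum_{k>m}\frac1{k^2}\chi\Bigl(\frac{2k}{mK}\Bigr).
\]
Splitting the last sum at $k=mK/2$ shows that it is at most $C/(mK)$.
\end{proof}

\section{The weighted square function of second derivatives}\label{sec:second}

For $v>0$ let
\begin{equation}\label{eq:Theta}
 \Theta(v)=\frac1{v^{1/2}+v^{3/2}} .
\end{equation}
This function is decreasing, and
\begin{equation}\label{eq:scaling}
 c^{-3/2}\Theta(v)\le\Theta(cv)\le c^{-1/2}\Theta(v)\qquad(c\ge1).
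\end{equation}
It is convex as a function of $\log v$. Indeed, $h(u)=e^{u/2}+e^{3u/2}$
satisfies $2(h')^2-hh''=\frac14e^u(1+2e^u+9e^{2u})>0$, so $1/h$ is convex.
Therefore
\begin{equation}\label{eq:convex}
 \Theta\Bigl(\prod_jv_j^{\theta_j}\Bigr)\le\sum_j\theta_j\Theta(v_j)
 \qquad\text{if }\theta_j\ge0,\ \sum_j\theta_j=1 .
\end{equation}

Call a family $p=(p_{ij})_{i\ne j}$ of positive functions on $\Om_n$
\emph{admissible} if, at every point and for all indices,
\[
 p_{ij}=p_{ji}\le1,\qquad\sum_{j:\,j\ne i}p_{ij}\le m,\qquad
 \sum_{i\ne j}p_{ij}\le m^2 .
\]
Admissibility is preserved by convex combinations and by $P_s$. Put
$\wt p_{ij}=\E_{\{i,j\}}p_{ij}$ and, for $K\in\D$,
\begin{equation}\label{eq:H}
 H_K(g;p)=\frac1{m^2}\sum_{i\ne j}\E\,(\partial_{ij}g)^2\,
 \Theta\bigl(K\wt p_{ij}^{\,1/2}\bigr),\qquad
 H_K(g)=\inf_{p\text{ admissible}}H_K(g;p).
\end{equation}
An \emph{$ij$-square} is a set of four points of $\Om_n$ that agree outside
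$\{i,j\}$. The $(i,j)$ integrand in \eqref{eq:H} is constant on each
$ij$-square.

\begin{lemma}[Strict contraction]\label{lem:contract}
For $g\in\Pm$, $0<s\le1/m$ and $K\in\D$,
\[
 H_K(P_sg)\le\frac C{sm}\,G_K(g,s)+\frac1{16}H_K(g).
\]
\end{lemma}
\begin{proof}
At each $x$, rank the coordinates by decreasing $t_i(x)$, breaking ties by
index. If $i$ has rank $k$, put
\[
 v_i(x)=\frac1{8K}\,\varphi\Bigl(\frac{k+m}{mK}\Bigr),\qquad
 \varphi(y)=\min\{y^{-5/6},y^{-3/2}\}.
\]
Since $\varphi$ decreases, $\int_0^\infty\varphi=8$ and $\varphi(1/K)\le K$, we
have $\sum_iv_i\le m$ and $v_i\le1$. So $(v_iv_j)_{i\ne j}$ is admissible.
Also $\Theta(\varphi(y))\le\chi(y)$, and hence
\begin{equation}\label{eq:vG}
 \E\sum_it_i^2\,\Theta(Kv_i)\le Cm\,G_K(g,s).
\end{equation}
Let $p$ be admissible, and define
\[
 p'_{ij}=\tfrac12(v_iv_j+P_sp_{ij}),\qquad
 D_{ij}=(\partial_{ij}g)^2\,\Theta\bigl(K\wt p_{ij}^{\,1/2}\bigr).
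\]
Then $p'$ is admissible, and we shall estimate $H_K(P_sg;p')$.

For $z\in\Om_n$, let $u_{i,z}$ be the function $\partial_ig$ truncated to the
fixed interval $[-t_i(z),t_i(z)]$. Put
$\xi_{ij}(z)=(\partial_jP_su_{i,z})(z)$. By \eqref{eq:noise},
\begin{equation}\label{eq:xi}
 \sum_j\xi_{ij}(z)^2\le\frac{t_i(z)^2}{2s}.
\end{equation}

Fix $i\ne j$ and an $ij$-square. On this square $t_i$ depends only on $x_j$, and
$t_j$ only on $x_i$. So some point $z$ of the square maximizes both.
Interchanging $i$ and $j$ if necessary, assume $v_i(z)\le v_j(z)$. On the
square we then have
\begin{equation}\label{eq:plower}
 \wt p^{\,\prime}_{ij}\ge\tfrac18v_i(z)^2,\qquad
 \wt p^{\,\prime}_{ij}\ge\tfrac12P_s\wt p_{ij}(z).
\end{equation}
Let $E$ be the set of $y$ such that $|\partial_ig|>t_i(z)$ at $y$ or at
$y^{\oplus j}$. Because $t_i(z^{\oplus j})\le t_i(z)$, definition \eqref{eq:ti}
gives $P_s\mathbf 1_E(z)\le2\eta$. The difference $\partial_ig-u_{i,z}$ is a
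$1$-Lipschitz function of $\partial_ig$, and it vanishes where
$|\partial_ig|\le t_i(z)$. Its $j$th derivative is thus at most
$\mathbf 1_E|\partial_{ij}g|$ in absolute value. It follows that
\begin{equation}\label{eq:split}
 |\partial_{ij}P_sg(z)|\le|\xi_{ij}(z)|
 +P_s\bigl(\mathbf 1_E|\partial_{ij}g|\bigr)(z).
\end{equation}
For $\alpha\in\{\frac14,\frac34\}$, H\"older's inequality gives
$P_s(\mathbf 1_E\wt p_{ij}^{\,\alpha})(z)\le(2\eta)^{1/4}(P_s\wt p_{ij}(z))^\alpha$.
By Cauchy--Schwarz, at the point $z$,
\begin{equation}\label{eq:small}
 \bigl(P_s(\mathbf 1_E|\partial_{ij}g|)\bigr)^2
 \le P_sD_{ij}\cdot P_s\Bigl(\frac{\mathbf 1_E}{\Theta(K\wt p_{ij}^{\,1/2})}\Bigr)
 \le\frac{2^{-6}\,P_sD_{ij}}{\Theta\bigl(K(P_s\wt p_{ij})^{1/2}\bigr)} .
\end{equation}
Now square \eqref{eq:split}, using $(a+b)^2\le2a^2+2b^2$. Use the first bound
in \eqref{eq:plower} for the first term, and the second bound with
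\eqref{eq:small} for the other. Since $2\cdot2^{3/4}\cdot2^{-6}\le1/16$, we
obtain from \eqref{eq:scaling}, at $z$,
\[
 (\partial_{ij}P_sg)^2\,\Theta\bigl(K(\wt p^{\,\prime}_{ij})^{1/2}\bigr)
 \le C\bigl(\xi_{ij}^2\Theta(Kv_i)+\xi_{ji}^2\Theta(Kv_j)\bigr)
 +\tfrac1{16}P_sD_{ij}.
\]
The left side and $P_sD_{ij}$ are constant on the square. The remaining term is
nonnegative, so its value at $z$ is at most four times its average over the
square. Average over all squares, sum over $i\ne j$, and apply \eqref{eq:xi}
and \eqref{eq:vG}. This gives
\[
 m^2H_K(P_sg;p')\le\frac{Cm}s\,G_K(g,s)+\frac{m^2}{16}H_K(g;p).
\]
Take the infimum over $p$.
\end{proof}

\begin{proposition}[Closure of the bootstrap]\label{prop:H}
Let $f\in\Pm$ and $F=P_{2/m}f$. Then
\[
 \sup_{K\in\D}KH_K(F)\le C,\qquad
 \sum_{K\in\D}KH_K(F)\le C\Bigl(1+\frac{\Inf(P_{1/m}f)}m\Bigr).
\]
\end{proposition}
\begin{proof}
We use the absorbing iteration familiar from elliptic regularity. For
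$\nu\ge0$ put $g_\nu=P_{(1+2^{-\nu})/m}f$ and $s_\nu=2^{-\nu-1}/m$. Then
$g_0=F$ and $g_\nu=P_{s_\nu}g_{\nu+1}$. For fixed $n$ and $K$ the numbers
$H_K(g_\nu)$ are bounded, as the admissible family $p_{ij}=n^{-2}$ shows.
Iterating Lemma~\ref{lem:contract} therefore gives
\[
 H_K(F)\le C\sum_{\nu\ge0}8^{-\nu}G_K(g_{\nu+1},s_\nu).
\]
By Lemma~\ref{lem:G}, $KG_K(g_{\nu+1},s_\nu)\le C4^\nu$. Since
$\Inf(g_{\nu+1})\le\Inf(P_{1/m}f)$, the same lemma bounds the sum of these
numbers over $K\in\D$ by $C2^\nu(1+\Inf(P_{1/m}f)/m)$. Both resulting series in
$\nu$ converge.
\end{proof}

\section{An abstract elimination of blocks}\label{sec:abstract}

The next lemma replaces a variable weight by its mean.

\begin{lemma}[Averaging a weight]\label{lem:hyper}
Let $r\ge2$, $\kappa_r=2+4/r^2$ and $K>0$. If $g$ is real and $\lambda$ is
positive on a cube, then
\[
 \sum_U\wh g(U)^2\,\Theta\Bigl(K\bigl(e^{\kappa_r|U|}\,\E\lambda\bigr)^{1/r}\Bigr)
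 \le\E\,g^2\,\Theta\bigl(K\lambda^{1/r}\bigr).
\]
\end{lemma}
\begin{proof}
Let $\theta\in\{\frac12,\frac32\}$ and $\alpha=\theta/r\le3/4$. The power
series of the logarithm gives
\[
 \log\frac{1+\alpha}{1-\alpha}
 \le2\alpha\Bigl(1+\frac{\alpha^2}{3(1-\alpha^2)}\Bigr)\le\kappa_r\alpha .
\]
By H\"older's inequality and \eqref{eq:BB}, every real $h$ satisfies
\[
 \E h^2\lambda^\alpha\le(\E\lambda)^\alpha\norm h_{2/(1-\alpha)}^2
 \le\sum_U\wh h(U)^2\bigl(e^{\kappa_r|U|}\,\E\lambda\bigr)^\alpha .
\]
Multiply by $K^\theta$ and add the two cases. If $\Theta_U$ denotes the factor
multiplying $\wh g(U)^2$ in the statement, the result is
\[
 \E\frac{h^2}{\Theta(K\lambda^{1/r})}\le\sum_U\frac{\wh h(U)^2}{\Theta_U}.
\]
Choose $\wh h(U)=\Theta_U\wh g(U)$, and let $\Sigma=\sum_U\Theta_U\wh g(U)^2$.
Cauchy--Schwarz gives
$\Sigma^2=(\E gh)^2\le\Sigma\cdot\E g^2\Theta(K\lambda^{1/r})$.
\end{proof}

We also use the functional Loomis--Whitney inequality \cite{LW,Fin}. Let
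$X_1,\dots,X_k$ be finite sets, $k\ge2$. For $y\in\prod_jX_j$, let $y_{-j}$ be
$y$ without its $j$th entry. Then nonnegative functions $h_j$ satisfy
\begin{equation}\label{eq:LW}
 \sum_y\prod_{j=1}^kh_j(y_{-j})^{1/(k-1)}
 \le\prod_{j=1}^k\Bigl(\sum_{y_{-j}}h_j(y_{-j})\Bigr)^{1/(k-1)} .
\end{equation}

Fix a real function $F$ on $\Om_n$, a number $K>0$, and a partition of $[n]$
into blocks $I_1,\dots,I_m$, some of which may be empty. For $J\subseteq[m]$
put $I_J=\bigcup_{j\in J}I_j$ and write
\[
 F=\sum_{S\subseteq I_J}F^J_S\,w_S,
\]
where each $F^J_S$ depends only on the coordinates outside $I_J$. For
$S\ne\varnothing$ define
\begin{equation}\label{eq:bV}
 B(S)=\{j:S\cap I_j\ne\varnothing\},\qquad b(S)=|B(S)|,\qquad
 V(S)=\frac1{b(S)}\sum_j|S\cap I_j|^2 .
\end{equation}

Let $B\subseteq[m]$ have two elements. \emph{Two-block weights} for $B$ are
positive functions $\lambda^B_S$ of the coordinates outside $I_B$, indexed by
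the sets $S\subseteq I_B$ with $|S|\ge2$, such that $\sum_S\lambda^B_S\le1$
pointwise. Their cost is
\[
 R_B=\sum_{S\subseteq I_B,\ |S|\ge2}|S|\,\E\,(F^B_S)^2\,
 \Theta\bigl(Ke^{2|S|}(\lambda^B_S)^{1/|S|}\bigr).
\]

\begin{proposition}[Elimination of blocks]\label{prop:elim}
Suppose that two-block weights are given for every two-element set
$B\subseteq[m]$, and let $\overline R$ be the average of their costs. Then there
are numbers $\lambda_S>0$, indexed by the sets with $b(S)\ge2$, such that
$\sum_S\lambda_S\le2^m$ and
\begin{equation}\label{eq:elim}
 \sum_{b(S)\ge2}|S|\,\wh F(S)^2\,
 \Theta\Bigl(K\bigl(e^{\Delta_S}\lambda_S\bigr)^{1/|S|}\Bigr)\le m\overline R,
 \qquad \Delta_S=2|S|(1+\log m)+11mV(S).
\end{equation}
\end{proposition}
\begin{proof}
\emph{Construction.} Let $J\subseteq[m]$ have $k\ge2$ elements, and let
$S\subseteq I_J$ have $b(S)\ge2$ and $|S|=r$. By induction on $k$ we define a
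number $\Delta^J_S$ and a positive function $\lambda^J_S$ of the coordinates
outside $I_J$. If $b(S)=2$, put
\[
 \lambda^J_S=\E_{I_J}\lambda^{B(S)}_S,\qquad \Delta^J_S=2r^2+6r\log k .
\]
If $b(S)\ge3$, write $S_j=S\setminus I_j$, $r_j=|S_j|$ and $u_j=r-r_j$ for
$j\in J$. Then $b(S_j)\ge2$ and $\sum_jr_j=(k-1)r$. Put
\[
 \lambda^J_S=\prod_{j\in J}\bigl(\E_{I_j}\lambda^{J\setminus j}_{S_j}\bigr)^{1/(k-1)},
 \qquad
 \Delta^J_S=\frac1{k-1}\sum_{j\in J}
 \bigl(\Delta^{J\setminus j}_{S_j}+\kappa_{r_j}u_j\bigr).
\]

\emph{Total weight.} For each $B\subseteq J$ with $|B|\ge2$ we have
$\sum_{B(S)=B}\lambda^J_S\le1$ pointwise. This is clear if $|B|=2$. Otherwise it
follows by induction from \eqref{eq:LW}, where $X_j$ consists of the nonempty
subsets of $I_j$ for $j\in B$, and $X_j=\{\varnothing\}$ for $j\in J\setminus B$.
Hence the constants $\lambda_S=\lambda^{[m]}_S$ have sum at most $2^m$.

\emph{Total cost.} Put $Q_J=0$ if $|J|=1$, and otherwise
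\[
 Q_J=\sum_{S\subseteq I_J,\ b(S)\ge2}|S|\,\E\,(F^J_S)^2\,
 \Theta\Bigl(K\bigl(e^{\Delta^J_S}\lambda^J_S\bigr)^{1/|S|}\Bigr).
\]
We claim that
\begin{equation}\label{eq:recursion}
 Q_J\le\frac1{k^3}\sum_{B\subseteq J,\ |B|=2}R_B
 +\frac1{k-1}\sum_{j\in J}Q_{J\setminus j}.
\end{equation}
If $b(S)=2$, then $F^J_S=\E_{I_J}F^{B(S)}_S$ and
$e^{\Delta^J_S/r}=k^6e^{2r}$. By \eqref{eq:scaling}, removing $k^6$ from the
argument of $\Theta$ produces the factor $k^{-3}$. Lemma~\ref{lem:hyper}, with
only the term $U=\varnothing$ retained, then bounds the contribution of these
sets by the first sum in \eqref{eq:recursion}.

If $b(S)\ge3$, apply \eqref{eq:convex} with $\theta_j=r_j/((k-1)r)$:
\[
 r\,\Theta\Bigl(K\bigl(e^{\Delta^J_S}\lambda^J_S\bigr)^{1/r}\Bigr)
 \le\frac1{k-1}\sum_{j\in J}r_j\,\Theta\Bigl(K\bigl(
 e^{\Delta^{J\setminus j}_{S_j}+\kappa_{r_j}u_j}\,
 \E_{I_j}\lambda^{J\setminus j}_{S_j}\bigr)^{1/r_j}\Bigr).
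\]
Multiply by $(F^J_S)^2$. For each $j$, group the sets $S$ according to
$T=S_j$. The functions $F^J_{T\cup U}$, $U\subseteq I_j$, are the Walsh
coefficients of $F^{J\setminus j}_T$ in the variables of $I_j$, and $u_j=|U|$.
Apply Lemma~\ref{lem:hyper} in these variables, with $|T|$ in place of $r$ and
$K\exp(\Delta^{J\setminus j}_T/|T|)$ in place of $K$. After taking
expectations, each group is bounded by the $T$-term of $Q_{J\setminus j}$.
This proves \eqref{eq:recursion}.

Let $\overline Q_k$ be the average of $Q_J$ over $|J|=k$. Averaging
\eqref{eq:recursion} gives
\[
 \frac{\overline Q_k}k\le\frac{\overline Q_{k-1}}{k-1}+\frac{\overline R}{2k^2}.
\]
Consequently $Q_{[m]}\le m\overline R$.

\emph{The shifts.} Since $F^{[m]}_S=\wh F(S)$ and $\Theta$ decreases, it remains
to check that $\Delta^{[m]}_S\le\Delta_S$. Put $\gamma_2=10$ and
$\gamma_b=\gamma_{b-1}+4/(b-1)^3$ for $b\ge3$, so that $\gamma_b\le11$. It
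suffices to prove, with $b=b(S)$ and $V=V(S)$, that
\begin{equation}\label{eq:shift}
 \Delta^J_S\le2r\sum_{l=1}^{k-1}\frac1l+k\gamma_bV .
\end{equation}
Note that $r\le bV$. If $b=2$, then also $r^2\le4V$, so
$\Delta^J_S\le8V+12V\log k\le10kV$. If $b\ge3$, we use induction on $k$ and the
identity $\sum_{j\in B(S)}V(S_j)=bV$. They give
\[
 \frac1{k-1}\sum_{j\in J}\Delta^{J\setminus j}_{S_j}
 \le2r\sum_{l=1}^{k-2}\frac1l+(k-b)\gamma_bV+b\gamma_{b-1}V .
\]
Since $r_j\ge b-1$ and $k\ge b$, we also have
\[
 \frac1{k-1}\sum_{j\in J}\kappa_{r_j}u_j\le\frac{2r}{k-1}+\frac{4bV}{(b-1)^3}.
\]
The sum of the last two displays is \eqref{eq:shift}.
\end{proof}

\section{Choice of the partition and of the two-block weights}\label{sec:choice}

Assign the coordinates to the $m$ blocks independently and uniformly. Write
$\E_\omega$ for expectation over this random partition.

\begin{lemma}[Two-block weights from second derivatives]\label{lem:two}
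Let $F$ be real, $K\in\D$, and let $p$ be admissible. For each partition one can
choose two-block weights in such a way that
$\E_\omega\overline R\le240\,H_K(F;p)$.
\end{lemma}
\begin{proof}
Fix a two-element set $B$ and write $I=I_B$. Each coordinate belongs to $I$
independently with probability $2/m$. For distinct $i,j\in I$ put
\[
 Y=1+\sum_{k\ne l\in I}p_{kl},\qquad \mu_{ij}=\E_I(p_{ij}/Y).
\]
Then $\sum_{i\ne j\in I}\mu_{ij}\le1$. For $S=\{i_1<\dots<i_r\}\subseteq I$ with
$r\ge2$, set $i_{r+1}=i_1$ and
\[
 \lambda^B_S=2^{-r}\prod_{l=1}^r\mu_{i_li_{l+1}}^{1/2}.
\]
The symmetric matrix $W=(\mu_{ij}^{1/2})$, with zero diagonal, has
Hilbert--Schmidt norm at most $1$. Hence
$\sum_{|S|=r}\lambda^B_S\le2^{-r}\operatorname{tr}W^r\le2^{-r}$, and the
$\lambda^B_S$ are two-block weights.

Since $e^{2r}/2\ge e^{3(r-2)/2}$, inequality \eqref{eq:convex} gives
\[
 r\,\Theta\bigl(Ke^{2r}(\lambda^B_S)^{1/r}\bigr)
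 \le\sum_{i\ne j\in S}\Theta\Bigl(K\bigl(e^{3(r-2)}\mu_{ij}\bigr)^{1/2}\Bigr).
\]
For $S\ni i,j$, the function $F^B_S$ is the Walsh coefficient of
$\partial_{ij}F$ in the variables of $I$, at the set $S\setminus\{i,j\}$. Apply
Lemma~\ref{lem:hyper} in these variables, with $\kappa_2=3$ and the weight
$\E_{\{i,j\}}(p_{ij}/Y)$. This weight has mean $\mu_{ij}$. It is at least
$\wt p_{ij}/Y_{ij}$, where $Y_{ij}(x)\ge1$ is the sum of $Y$ over the
$ij$-square through $x$. By \eqref{eq:scaling},
\[
 R_B\le\sum_{i\ne j\in I}\E\,Y_{ij}\,(\partial_{ij}F)^2\,
 \Theta\bigl(K\wt p_{ij}^{\,1/2}\bigr).
\]
For any fixed point $z$, the three bounds in the definition of admissibility
give
\[
 \E_\omega\bigl[Y(z)\bigm|i,j\in I\bigr]
 \le1+2+4\cdot\frac2m\cdot m+\frac4{m^2}\cdot m^2=15 .
\]
So $Y_{ij}(x)$ has conditional expectation at most $60$. The event $i,j\in I$
has probability $4/m^2$, and the lemma follows.
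\end{proof}

\begin{proposition}[From the square function to the Fourier tail]\label{prop:tail}
There is an absolute integer $C_0\ge1$ with the following property. Let
$f\in\Pm$, $F=P_{2/m}f$, $K\in\D$ and $N_K=(C_0m^2K)^m$. Then
\[
 \sigma_{N_K}(f)^2\le CH_K(F)+K^{-2}.
\]
\end{proposition}
\begin{proof}
We first show that every $S$ with $2\le r=|S|\le m$ satisfies
\begin{equation}\label{eq:good}
 \Prob\{b(S)\ge2\text{ and }V(S)\le9\}\ge\tfrac12 .
\end{equation}
If $r\le3$, then $V(S)\le9$ always, and $\Prob\{b(S)=1\}\le1/m$. Let $r\ge4$.
The nonnegative variable $\sum_j|S\cap I_j|^2-r$ has mean $r(r-1)/m\le r$. So
$\sum_j|S\cap I_j|^2\le3r$ with probability at least $1/2$. On this event
Cauchy--Schwarz gives $b(S)\ge r/3>1$, and then $V(S)\le9$.

Fix an admissible $p$. For each partition take the weights of
Lemma~\ref{lem:two} and the numbers $\lambda_S$ of Proposition~\ref{prop:elim}.
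Set $\lambda_S=0$ when $S$ meets fewer than two blocks. Define
\[
 \delta=(e^{103}m^2K)^{-m},\qquad
 \mathcal F=\{S:\E_\omega\lambda_S>\delta/4\}.
\]
Then $|\mathcal F|\le2^{m+2}/\delta$.

Let $S\notin\mathcal F$ and $2\le r=|S|\le m$. By Markov's inequality, with
probability at least $1/4$ the event in \eqref{eq:good} occurs and
$\lambda_S\le\delta$. In that case
\[
 e^{\Delta_S}\lambda_S\le m^{2r}e^{101m}\delta\le e^{-2m}K^{-r}.
\]
The factor multiplying $\wh F(S)^2$ in \eqref{eq:elim} is then at least
$r\,\Theta(e^{-2m/r})\ge\frac r2e^{m/r}\ge m$. Taking expectations in
\eqref{eq:elim}, we obtain
\[
 \frac m4\sum_{S\notin\mathcal F,\ |S|\ge2}\wh F(S)^2\le240\,m\,H_K(F;p).
\]
The corresponding sum for $f$ is at most $e^4$ times larger.

Add to $\mathcal F$ the empty set and the $m^2K^2$ singletons with the largest
coefficients (all of them, if there are fewer). By \eqref{eq:stechkin} and
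\eqref{eq:bernstein}, the squared coefficients of the other singletons sum to at
most $K^{-2}$. The enlarged family has at most $N_K$ members if $C_0$ is large
enough. Thus $\sigma_{N_K}(f)^2\le CH_K(F;p)+K^{-2}$ for every admissible $p$.
\end{proof}

\section{Proof of the Bohnenblust--Hille estimate}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Let $f\in\Pm$. Propositions~\ref{prop:H} and~\ref{prop:tail} give
\begin{equation}\label{eq:onescale}
 \sigma_{N_K}(f)\le CK^{-1/2}\qquad(K\in\D).
\end{equation}
If $N_K\le N<N_{2K}$, then $K^{-1/2}\le\sqrt{2C_0}\,mN^{-1/(2m)}$. If $N<N_1$,
then $\sigma_N(f)\le1\le\sqrt{C_0}\,mN^{-1/(2m)}$. This proves the bound for
$\sigma_N(f)$. The bound for $a_k$ follows from $a_1\le1$ and
$\frac k2a_k^2\le\sigma_{\lfloor k/2\rfloor}(f)^2$ for $k\ge2$.
\end{proof}

\begin{proposition}[Summation over the scales]\label{prop:sum}
Every $f\in\Pm$ satisfies
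\begin{equation}\label{eq:refined}
 \norm{\wh f}_{q_m}\le Cm\Bigl(1+\frac{\Inf(P_{1/m}f)}m\Bigr)^{1/2}.
\end{equation}
\end{proposition}
\begin{proof}
Recall that $1/q_m-1/2=1/(2m)$. By H\"older's inequality, the numbers $a_k$ with
$k\le N_1$ have $\ell^{q_m}$ norm at most $\sqrt{C_0}\,m$. Those with
$N_K<k\le N_{2K}$ have $\ell^{q_m}$ norm at most $\sqrt{2C_0}\,m\beta_K$, where
$\beta_K=\sqrt K\,\sigma_{N_K}(f)$. Interpolating between $\ell^2(\D)$ and
$\ell^1(\D)$, we get
\begin{equation}\label{eq:interp}
 \norm{\wh f}_{q_m}\le Cm\bigl(1+\norm\beta_{q_m}\bigr)
 \le Cm\bigl(1+\norm\beta_2^{1-1/m}\norm\beta_1^{1/m}\bigr).
\end{equation}
Propositions~\ref{prop:H} and~\ref{prop:tail} give
$\norm\beta_2^2\le C(1+\Inf(P_{1/m}f)/m)$. It remains to prove
$\norm\beta_1\le C^m$. This is a crude Lorentz-space inequality of the kind
studied in \cite{DM}, and we include a proof.

If $h$ has degree at most $m$, then \eqref{eq:BB} with $p=4$ and the inequality
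$\norm h_2^3\le\norm h_1\norm h_4^2$ give $\norm h_2\le3^m\norm h_1$. Put
$d_i=\norm{\partial_if}_2$ and $F=P_{2/m}f$. By \eqref{eq:bernstein},
\[
 \sum_id_i\le e^2\sum_i\norm{\partial_iF}_2\le e^23^m\Inf(F)\le C^m .
\]
Number the coordinates so that $d_1\ge d_2\ge\cdots$, and let $d_i=0$ for $i>n$.
At most $(K+1)^m\le N_K$ subsets of $\{1,\dots,K\}$ have size at most $m$.
Therefore
\[
 \sigma_{N_K}(f)\le\Bigl(\sum_{i>K}d_i^2\Bigr)^{1/2}
 \le\sum_{K'\in\D,\ K'\ge K}\sqrt{K'}\,d_{K'} .
\]
Multiplying by $\sqrt K$ and summing over $K\in\D$ gives
$\norm\beta_1\le4\sum_{K'\in\D}K'd_{K'}\le8\sum_id_i\le C^m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:bernstein}, $\Inf(P_{1/m}f)\le m^{3/2}$ for $f\in\Pm$. Insert this
in \eqref{eq:refined}.
\end{proof}

\section{Three cases of nearly linear or smaller growth}\label{sec:cases}

\begin{corollary}\label{cor:cases}
Let $f:\Om_n\to\C$ have degree at most $m$.
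\begin{enumerate}
\item In every dimension,
$\norm{\wh f}_{q_m}\le Cm\sqrt{\log(n+1)}\,\norm f_\infty$.
\item If $f$ is $m$-homogeneous, then
$\norm{\wh f}_{q_m}\le Cm\sqrt{\log(m+1)}\,\norm f_\infty$.
\item If $0<\gamma<1$ and $\frac1q=\frac12+\frac\gamma{2m}$, then
$\norm{\wh f}_q\le\frac C{1-\gamma}\,m^\gamma\norm f_\infty$.
\end{enumerate}
\end{corollary}
\begin{proof}
As before, we may assume $m\ge2$ and $f\in\Pm$. Form $Z_t$ with $g=f$. Its
definition and Lemma~\ref{lem:comm} give $\E Z_t\le\min\{nt,\,m,\,m/t\}$. By
\eqref{eq:Z}, $\Inf(f)\le Cm\log(n+1)$, and (1) follows from
\eqref{eq:refined}. For (2) use instead the theorem of Filmus, Hatami, Keller
and Lifshitz \cite{FHKL} that $\Inf(f)\le Cm\log(m+1)$ for $m$-homogeneous
$f\in\Pm$.

For (3), the first $N_1$ coefficients have $\ell^q$ norm at most $Cm^\gamma$.
By \eqref{eq:onescale}, those with $N_K<k\le N_{2K}$ have $\ell^q$ norm at most
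$Cm^\gamma K^{(\gamma-1)/2}$. Sum over $K\in\D$.
\end{proof}

\section{Comments on the exponent}\label{sec:comments}

\begin{remark}[Origin of $1/4$]
The factor $m^{1/4}$ arises only when the sizes $t$ are added together. Each
size contributes $O(m)$ to the $L^1$ influence by Lemma~\ref{lem:comm}, whereas
our dimension-free bound for the total is $O(m^{3/2})$. Whether $\Inf(f)=O(m)$
for all $f\in\Pm$ is asked in \cite{FHKL}. By \eqref{eq:refined}, a positive
answer would give the constant $Cm$ in Theorem~\ref{thm:main}.
\end{remark}

\begin{remark}[Role of the second derivatives]
The powers $1/2$ and $3/2$ in $\Theta$ lie on opposite sides of $1$, which is
what separates the scales $K$. Lemma~\ref{lem:hyper} then requires $3/(2r)<1$.
The elimination must therefore stop at sets of size two, and
Section~\ref{sec:second} supplies the remaining step from second to first
derivatives.
\end{remark}

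\begin{remark}[Origin of $1$, and what remains open]
The factor $m$ comes from the harmonic sum in \eqref{eq:shift}. We have not
been able to remove it, and we know of no unbounded lower bound for the optimal
constant $\mathsf B_m$ in Theorem~\ref{thm:main}. The question is related to
Fourier entropy. By monotonicity of R\'enyi entropies, the distribution
$|\wh f(S)|^2/\norm f_2^2$ has Shannon entropy at most
$2m\log(\mathsf B_m\norm f_\infty/\norm f_2)$. When $\norm f_2$ is comparable
to $\norm f_\infty$, a power of $m$ thus gives entropy $O(m\log m)$, while a
constant would give $O(m)$. A logarithm of the same kind separates the bound in
\cite{KKLMS} from the Fourier entropy--influence conjecture.
\end{remark}

\end{document}
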